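\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,bbm,fullpage}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\one}{\mathbbm{1}}

\begin{document}
\title{Minimax quantiles of adaptive experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an adaptive experiment, each measurement may be chosen in the light of the earlier ones. The known general upper and lower bounds for such experiments do not match. We show that at high confidence their difficulty is determined by a problem with a single round. For a convex model and an affine parameter in any $d$-dimensional normed space, the minimax $(1-\delta)$th quantile lies between universal multiples of $\omega\bigl(\log(1/\delta)/n\bigr)$ and $\omega\bigl(\{d+\log(1/\delta)\}/n\bigr)$, where $\omega$ is a one-versus-many form of Le Cam's modulus. For any finite model, we find the exact minimax growth rate of the exponential moments of the regret, and deduce the whole region of fixed-sample error exponents to within a factor of two. For arbitrary losses and regular likelihood ratios, we prove that the decision-estimation coefficient determines the sample complexity once $\delta$ is polynomially small in the number of models. This holds up to a factor of $\{\log\log(1/\delta)\}^2$, and we show that this factor cannot be avoided.
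\end{abstract}

\section{Introduction}

Some of the most useful results in minimax theory show that a problem with $n$ observations is governed by a quantity involving only one. The prototype is due to \citet{DL91}: the optimal rate for estimating a linear functional over a convex class is given by a Hellinger modulus of continuity. Recently, \citet{MVS24} proposed replacing the minimax risk by the \emph{minimax $(1-\delta)$th quantile} of the loss. They developed general lower bounds for this quantity, and found in a wide range of examples that its dependence on $\delta$ is captured by a two-point bound at level $t/n$, where
\[
t \coloneqq \log(1/\delta).
\]
Their matching upper bounds were obtained one example at a time.

This paper concerns experiments in which the statistician also decides, round by round, what to measure. They include sequential design, active learning, bandit problems, optimisation with a noisy oracle and interactive estimation under local privacy. Here the two-point method no longer gives the price of confidence. Suppose that one of $k$ sites carries a unit signal, and that in each round we inspect one site in standard Gaussian noise. Any two hypotheses can be separated with error probability $\delta$ in $O(t)$ rounds. Nevertheless, of order $kt$ rounds are needed, because no single measurement serves all pairs at once.

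The main general theory for such problems is built on the decision-estimation coefficient \citep{FKQR21,FGH23}. For a class of $N$ models, it gives a lower bound at a squared radius of order $1/n$, and an upper bound with probability $1-\delta$ at a squared radius of order $t(t+\log N)/n$. In the older problem of testing $N \geq 3$ hypotheses with a fixed number of adaptively chosen measurements, the optimal error exponent is bracketed by bounds that do not agree \citep{NAV13}.

Our aim is to close these gaps in the high-confidence regime. Section~\ref{sec:setup} contains four results.
\begin{itemize}
\item Theorem~\ref{thm:convex} treats convex models with an affine parameter of dimension $d$ and an arbitrary, possibly infinite-dimensional, nuisance. It determines the minimax quantile up to universal constants for every $n$ and every $t \gtrsim d$. No condition on likelihood ratios is needed.
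\item Theorem~\ref{thm:moment} gives an exact one-round formula for the minimax exponential growth rate of any bounded cumulative cost in any finite model.
\item Theorem~\ref{thm:exponent} uses this formula to identify all achievable vectors of error exponents to within a factor of two.
\item Theorem~\ref{thm:general} allows arbitrary losses. Under a likelihood ratio condition and for $t \gtrsim \log N$, it places the minimax quantile between the decision-estimation coefficients at squared radii of order $t/n$ and $t\log^2(1+t)/n$. For metric losses the logarithmic factor is absent.
\end{itemize}
The examples in Section~\ref{sec:examples} evaluate these formulae. They also show that neither the likelihood ratio condition nor the logarithmic factor can be removed from Theorem~\ref{thm:general}. Proofs of the main results are in Section~\ref{sec:proofs}.

The results have three limitations. When $t$ is much smaller than $d$ or $\log N$, our bounds do not match, so we do not characterise the minimax risk in high dimensions. We do not find the exact error exponent. Finally, our strategies are not in general computationally efficient.

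\subsection{Related work}

For independent observations and a scalar functional, high-probability forms of the Donoho--Liu theorem were given by \citet{JN09} and \citet{PW21}, and a locally private form for the risk by \citet{RS20}. Further lower bounds on minimax quantiles appear in \citet{Esp26} and, for interactive problems, in \citet{BZOS25}.

The closest works to Theorems~\ref{thm:convex} and~\ref{thm:general} are those of \citet{FGH23} and \citet{CFHQRX24}. For convex classes, the latter authors replace $\log N$ by the logarithm of a fractional covering number of the decision space. Their bounds differ by this factor and by further logarithmic terms. Our basic strategy is an instance of exploration by optimisation \citep{LG21}, whose high-probability form is due to \citet{FRSS22}; as in \citet{CFHQRX24}, we run it over convex sets of models. We use it with a potential of arbitrary order, related to the function of \citet{Gal65} and to the tilted posteriors of feedback coding \citep{Zig70}. Letting the order vary is what yields exact rates.

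Adaptive testing goes back to \citet{Che59}. With a fixed sample size, the exponent is known for two hypotheses \citep{Hay09} and for non-adaptive designs \citep{NAV13}. For best arm identification, \citet{KTH22} gave a one-round converse of the same type as ours, and \citet{KJH25} attained it up to a constant factor in that problem. We are not aware of an earlier constant-factor characterisation for general experiments. The reversed Kullback--Leibler radius in our formulae is the umlaut information of \citet{GOR25}. The halving scheme in the proof of Theorem~\ref{thm:general} adapts an idea of \citet{GM20}, and Proposition~\ref{prop:arm} adapts the lower bound of \citet{GS23}. Both of these works concern a reservoir of infinitely many arms.

\subsection{Notation}

We write $[N] \coloneqq \{1,\ldots,N\}$, and $\Delta_N$ for the set of probability vectors on $[N]$. For distributions $P,Q$ with densities $p,q$, let $H^2(Q,P) \coloneqq \int (\sqrt q-\sqrt p)^2 \in [0,2]$, $\KL(Q,P) \coloneqq \int q\log(q/p)$ and $\chi^2(Q,P) \coloneqq \int (q-p)^2/p$. Recall that $H^2$ is jointly convex and that $\TV^2 \leq H^2 \leq \KL \leq \chi^2$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide universal constants. Throughout, $\delta \in (0,1/4]$ and $t = \log(1/\delta)$.

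\section{Problem setup and main results}\label{sec:setup}

Let $\mathcal{A}$ be a measurable space of actions and let $\mathcal{Y}$ be a standard Borel space. A \emph{model} is a Markov kernel $P = (P_a)_{a \in \mathcal{A}}$ from $\mathcal{A}$ to $\mathcal{Y}$. In round $i \in [n]$, a \emph{strategy} chooses $A_i \in \mathcal{A}$ as a measurable function of the past and of a random seed, and observes $Y_i \sim P_{A_i}$. It then returns a decision $\hat\pi$ in a measurable space $\Pi$. We write $\mathbb{P}_P$ for the law of the whole experiment under $P$. Let $\mathcal{P}$ be a non-empty class of models, and let $\ell:\mathcal{P} \times \Pi \to [0,\infty)$ be a loss that is measurable in its second argument. The following extends the definition of \citet{MVS24}, which corresponds to a single action.

\begin{defn}[Minimax quantile]
The minimax $(1-\delta)$th quantile after $n$ rounds is
\[
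\mathcal{M}_n(\delta) \coloneqq \inf_{\mathrm{strategies}}\ \sup_{P \in \mathcal{P}}\ \inf\bigl\{r \geq 0 : \mathbb{P}_P\{\ell(P,\hat\pi) > r\} \leq \delta\bigr\}.
\]
\end{defn}

We call the loss \emph{metric} if $\ell(P,\pi) = \rho\bigl(\pi,\theta(P)\bigr)$ for a pseudo-metric $\rho$ on $\Pi$ and a parameter $\theta:\mathcal{P} \to \Pi$. Mixtures of models are formed separately for each action, and convexity of a class refers to this operation. A class is \emph{totally bounded} if it is so under $\sup_a \TV(P_a,P'_a)$.

We begin with a convex class, an affine parameter $\theta:\mathcal{P} \to \mathbb{R}^d$ and the loss $\|\pi - \theta(P)\|$, where $\|\cdot\|$ is any norm.

\begin{defn}[One-versus-many modulus]
For $\epsilon > 0$, let $\omega(\epsilon)$ be the supremum of $\min_{j \in [m]}\|\theta(P^j) - \theta(Q)\|$ over all $m \in \mathbb{N}$, $Q,P^1,\ldots,P^m \in \mathcal{P}$ and $\nu \in \Delta_m$ with
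\[
\sup_{a \in \mathcal{A}} \sum_{j=1}^m \nu_j H^2(Q_a,P^j_a) \leq \epsilon.
\]
\end{defn}

An individual alternative may be easy to distinguish from $Q$. The constraint says only that no action does well against the alternatives on average. With a single action, $\omega$ is the usual two-point modulus. Replacing $P^j$ by $(1-\lambda)Q + \lambda P^j$ shows that
\begin{equation}\label{eq:scale}
\omega(\lambda\epsilon) \geq \lambda\,\omega(\epsilon) \qquad \text{for } \lambda \in (0,1].
\end{equation}

\begin{thm}\label{thm:convex}
Let $\mathcal{P}$ be convex and totally bounded, and let $\theta:\mathcal{P} \to \mathbb{R}^d$ be affine. Then, for every norm and every $n \in \mathbb{N}$,
\[
\frac{1}{12}\,\omega\Bigl(\frac{t}{n}\Bigr) \leq \mathcal{M}_n(\delta) \leq 448\,\omega\Bigl(\frac{d+t}{n}\Bigr).
\]
In particular, $\mathcal{M}_n(\delta) \asymp \omega(t/n)$ whenever $t \geq d$.
\end{thm}

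Total boundedness serves only to justify a minimax theorem, and the size of $\mathcal{P}$ does not enter the bounds. The term $d$ cannot be dropped. For instance, when a distribution on $d$ points is sampled directly and estimated in $\ell_1$, we have $\omega(\epsilon) \lesssim \epsilon^{1/2}$, whereas the minimax error is of order $(d/n)^{1/2}$ for $n \geq d$.

We turn to finite classes $\mathcal{P} = \{P^1,\ldots,P^N\}$, with no convexity, and write $\mathbb{P}_j \coloneqq \mathbb{P}_{P^j}$. If $p_a^j$ denotes a density of $P_a^j$, then for $\nu \in \Delta_N$ we put
\[
U(\nu,a) \coloneqq -\log \int \prod_{j:\nu_j > 0} (p_a^j)^{\nu_j} \in [0,\infty], \qquad U(\nu) \coloneqq \sup_{a \in \mathcal{A}} U(\nu,a).
\]
Equivalently, $U(\nu,a) = \inf_R \sum_j \nu_j \KL(R,P_a^j)$. This is the mutual information of Fano's lemma with the arguments of the divergence reversed.

\begin{thm}\label{thm:moment}
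Let $c_1,\ldots,c_N:\mathcal{A} \to \mathbb{R}$ be bounded and measurable, and define
\[
R_n \coloneqq \inf_{\mathrm{strategies}} \max_{j \in [N]} \log \mathbb{E}_j \exp\Bigl\{\sum_{i=1}^n c_j(A_i)\Bigr\}, \quad V \coloneqq \sup_{\nu \in \Delta_N}\inf_{a \in \mathcal{A}}\Bigl\{\sum_{j=1}^N \nu_j c_j(a) - U(\nu,a)\Bigr\}.
\]
Then $R_n \geq nV$ for every $n$, and $R_n/n \to V$.
\end{thm}

If $\gamma c_j(a)$ is the regret of action $a$ under $P^j$, then $\gamma V$ is a Kullback--Leibler form of the offset decision-estimation coefficient of \citet{FKQR21}. Theorem~\ref{thm:moment} identifies it exactly as the minimax risk-sensitive regret per round.

Now let the loss be metric, and write $\theta_j \coloneqq \theta(P^j)$. Call $e \in [0,\infty)^N$ \emph{achievable at radius $r$} if there are $n$-round strategies with
\[
\liminf_{n \to \infty} -\frac1n \log \mathbb{P}_j\{\rho(\hat\pi,\theta_j) > r\} \geq e_j \qquad \text{for all } j \in [N].
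\]

\begin{thm}\label{thm:exponent}
For $r \geq 0$ and $e \in [0,\infty)^N$, consider the condition
\begin{equation}\label{eq:adm}
U(\nu) \geq \min_{z \in \Pi} \sum_{j=1}^N \nu_j e_j \one_{\{\rho(z,\theta_j) > r\}} \qquad \text{for all } \nu \in \Delta_N.
\end{equation}
If $e$ is achievable at radius $r$, then \eqref{eq:adm} holds. Conversely, if \eqref{eq:adm} holds, then $e/2$ is achievable at radius $2r$.
\end{thm}

For testing problems we take $r = 0$, so that nothing is lost in the radius. In particular, the optimal exponent $E^*$ of the maximal error probability in identifying $j$ satisfies
\begin{equation}\label{eq:E}
\frac{E}{2} \leq E^* \leq E, \qquad \text{where } E \coloneqq \inf_{\nu:\,\max_j \nu_j < 1} \frac{U(\nu)}{1-\max_j \nu_j}.
\end{equation}
Both constants in \eqref{eq:E} are attained. With two hypotheses and one action, concavity of $U$ gives $E = 2U\bigl((1/2,1/2)\bigr)$, while $E^*$ is the Chernoff information. Thus $E^* = E/2$ for two normal distributions of equal variance, and $E^* = E$ for $\mathsf{Ber}(0)$ against $\mathsf{Ber}(1/2)$.

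Our last theorem covers arbitrary losses, such as optimality gaps. A \emph{design} is a finitely supported distribution $\xi$ on $\mathcal{A}$, and we write $H_\xi^2(Q,P) \coloneqq \sum_a \xi(a)H^2(Q_a,P_a)$. Following \citet{FGH23}, define the constrained decision-estimation coefficient
\[
\dec(\epsilon) \coloneqq \sup_{Q \in \conv(\mathcal{P})}\ \inf_{\xi,\,\pi}\ \sup\bigl\{\ell(P,\pi) : P \in \mathcal{P},\ H^2_\xi(Q,P) \leq \epsilon\bigr\},
\]
where $\sup\emptyset \coloneqq 0$. Their setting is recovered by letting $\Pi$ consist of randomised decisions.

\begin{assumption}\label{asm}
There exists $\kappa \geq 1$ such that $\chi^2(Q_a,P_a) \leq \kappa H^2(Q_a,P_a)$ for all $a \in \mathcal{A}$, $P \in \mathcal{P}$ and $Q \in \conv(\mathcal{P})$.
\end{assumption}

This holds for bounded likelihood ratios, and for Gaussian observations with bounded means; see Lemma~\ref{lem:asm}.

\begin{thm}\label{thm:general}
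Let $|\mathcal{P}| = N$ and $n \in \mathbb{N}$. There is a universal constant $C$ for which the following hold.
\begin{enumerate}
\item[(a)] For every loss, $\mathcal{M}_n(\delta) \leq \dec\bigl(C(t+\log N)\log^2(1+t)/n\bigr)$.
\item[(b)] For every metric loss, $\mathcal{M}_n(\delta) \leq 2\,\dec\bigl(C(t+\log N)/n\bigr)$.
\item[(c)] Under Assumption~\ref{asm}, if $t \geq 4\log(4N)$, then $\mathcal{M}_n(\delta) \geq \dec\bigl(t/(2\kappa n)\bigr)$ for every loss.
\end{enumerate}
\end{thm}

Part (c) comes from the following lemma, which lets us choose the alternative model after seeing the whole experiment.

\begin{lemma}\label{lem:path}
Let $|\mathcal{P}| = N$, and suppose that a strategy has $\mathbb{P}_P\{\ell(P,\hat\pi) > r\} \leq \delta$ for all $P \in \mathcal{P}$. Run it with $Y_i$ drawn from a distribution $Q_i$ that may depend measurably on the past and on $A_i$, and suppose that $\chi^2(Q_i,P_{A_i}) < \infty$ for all $i$ and $P$. Then with probability at least $1/2$, we have $\ell(P,\hat\pi) \leq r$ for every $P \in \mathcal{P}$ satisfying
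\[
\sum_{i=1}^n \log\bigl\{1+\chi^2(Q_i,P_{A_i})\bigr\} \leq t - 2\log(4N).
\]
\end{lemma}

\section{Examples}\label{sec:examples}

The first three examples apply Theorem~\ref{thm:convex}. The last two examine the conditions and the conclusion of Theorem~\ref{thm:general}.

\subsection{Linear functionals}

For a scalar parameter, we obtain a Donoho--Liu theorem for every adaptive experiment and every confidence level.

\begin{prop}\label{prop:scalar}
In the setting of Theorem~\ref{thm:convex} with $d=1$, we have $\mathcal{M}_n(\delta) \asymp \omega_2(t/n)$, where
\[
\omega_2(\epsilon) \coloneqq \sup\Bigl\{|\theta(P)-\theta(Q)| : P,Q \in \mathcal{P},\ \sup_a H^2(Q_a,P_a) \leq \epsilon\Bigr\}.
\]
\end{prop}

\begin{proof}
Clearly $\omega_2 \leq \omega$. Take $Q,P^1,\ldots,P^m,\nu$ as in the definition of $\omega(\epsilon)$, with positive separation. The alternatives on one side of $\theta(Q)$ have $\nu$-mass at least $1/2$. Their normalised mixture $P$ is separated from $Q$ by at least as much, and has $\sup_a H^2(Q_a,P_a) \leq 2\epsilon$. Hence $\omega(\epsilon) \leq \omega_2(2\epsilon) \leq \omega(2\epsilon) \leq 2\omega(\epsilon)$. The result follows from Theorem~\ref{thm:convex} and \eqref{eq:scale}, since $t \geq 1$.
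\end{proof}

Under local privacy at level $\alpha \in (0,1]$, an action is an $\alpha$-differentially private channel, applied to a fresh draw from an unknown distribution. Strategies are then sequentially interactive protocols. For raw distributions $P$ and $Q$, we have $\sup_a H^2(Q_a,P_a) \asymp \alpha^2\TV^2(P,Q)$. Here the upper bound follows from the inequality $\KL(Q_a,P_a) \leq 4(e^\alpha-1)^2\TV^2(P,Q)$ of \citet{DJW18}, and the lower bound from randomised response. Over any convex class that is totally bounded in total variation, the private minimax quantile is therefore of order
\[
\sup\bigl\{|\theta(P)-\theta(Q)| : \TV^2(P,Q) \leq t/(n\alpha^2)\bigr\}.
\]
This is the high-probability counterpart of the theorem of \citet{RS20}.

\subsection{Locally private estimation of a discrete distribution}

Without privacy, the confidence term for estimating a distribution on $[k]$ in $\ell_1$ is $(t/n)^{1/2}$. Under privacy it acquires a factor of $k^{1/2}$, whatever interactive protocol is used.

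\begin{prop}
For $k \geq 2$ and $\alpha \in (0,1]$, the private minimax quantile in $\ell_1$ satisfies
\[
\sqrt{\frac{kt}{n\alpha^2}} \wedge 1 \lesssim \mathcal{M}_n(\delta) \lesssim \sqrt{\frac{k(k+t)}{n\alpha^2}} \wedge 1.
\]
\end{prop}

\begin{proof}
It suffices to show that $\omega(\epsilon) \asymp (\sqrt{k\epsilon}/\alpha) \wedge 1$. Apply randomised response to the indicator of a uniformly random subset $S$ of $[k]$. On average over $S$, the squared Hellinger distance between the outputs is at least
\[
\tanh^2(\alpha/2)\,\mathbb{E}\{P(S)-Q(S)\}^2 = \tfrac14\tanh^2(\alpha/2)\|P-Q\|_2^2 \gtrsim \alpha^2\|P-Q\|_1^2/k.
\]
This gives the upper bound on $\omega$.

For the lower bound, let $m \coloneqq \lfloor k/2 \rfloor$ and let $Q$ be uniform on $[2m]$. For $r \in (0,1]$ and $\sigma \in \{-1,1\}^m$, let $P^\sigma$ give masses $(1 \pm r\sigma_i)/(2m)$ to $2i-1$ and $2i$, so that $\|P^\sigma - Q\|_1 = r$. For any private channel $a$, the output densities from two inputs differ by at most $(e^\alpha-1)q_a$, where $q_a$ is the output density under $Q$. Hence the average of $\chi^2(P_a^\sigma,Q_a)$ over $\sigma$ is at most $r^2(e^\alpha-1)^2/(4m)$.
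\end{proof}

\subsection{Allocation among Bernoulli populations}

In this example the rate in Theorem~\ref{thm:convex} cannot be reached without adaptation. Action $a \in [k]$ returns a $\mathsf{Ber}(p_a)$ variable, where $\sum_a p_a \leq 1$, and we estimate $p$ in $\ell_\infty$. Any allocation fixed in advance gives at most $n/k$ rounds to some population, so the two-point bound shows that its error is at least of order $\sqrt{kt/n} \wedge 1$.

\begin{prop}
If $t \geq k$, then $\mathcal{M}_n(\delta) \asymp \bigl(\sqrt{t/n} + kt/n\bigr) \wedge 1$.
\end{prop}

\begin{proof}
We show that $\omega(\epsilon) \asymp (\sqrt\epsilon + k\epsilon) \wedge 1$. If $Q$ has means $(q_a)$, choose a design with $\xi(a) \geq (q_a + 1/k)/2$ for all $a$. When $|p_a - q_a| = r > 0$ for some $a$, we have
\[
H_\xi^2(Q,P) \geq \frac{(q_a+1/k)\,r^2}{4(2q_a+r)} \geq \frac{r^2}{8} \wedge \frac{r}{4k},
\]
which gives the upper bound. For the lower bound, first compare the zero vector with the $k$ vectors having a single non-zero entry $r$. Under uniform weights, this costs at most $2r/k$. Then compare $(1/2,0,\ldots,0)$ with $(1/2+r,0,\ldots,0)$, which costs at most $4r^2$.
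\end{proof}

\subsection{Search with side information}

Let $N \geq 4$ and $\mathcal{A} = [N]$. Under $P^j$, action $a$ returns a $\mathsf{N}(\one_{\{a=j\}},1)$ variable and, independently, a uniform element of $[N]\setminus\{j\}$. We wish to identify $j$ under zero-one loss. Every pair of hypotheses has Chernoff information at least $1/8$ under some action, so two-point arguments allow an exponent of constant order. The next result shows that the decision-estimation coefficient suggests an exponent of order $1/N$, and that both predictions are wrong. In particular, Theorem~\ref{thm:general}(c) fails without Assumption~\ref{asm}.

\begin{prop}
We have $E^* \asymp N^{-1/2}$, whereas $\dec(C/N) = 1$ for a universal constant $C$.
\end{prop}

\begin{proof}
If $\nu$ is supported on $m \geq 2$ points, then
\[
U(\nu,a) = \frac{\nu_a(1-\nu_a)}{2} + \log\frac{N-1}{N-m}.
\]
Since $\max_j\nu_j \geq 1/m$, the ratio in \eqref{eq:E} is at least $1/(2m) + m/(2N) \geq N^{-1/2}$. The uniform distribution on $\lceil\sqrt N\rceil$ points attains this order.

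Next, let $Q$ be the uniform mixture of the models. By convexity, $H^2(Q_a,P_a^j) \lesssim 1/N$ for $a \neq j$. Every design has $\xi(j) \leq 2/N$ for at least two values of $j$. These satisfy $H_\xi^2(Q,P^j) \lesssim 1/N$, and no decision is correct for both.
\end{proof}

\subsection{Finding a good arm}

Let $S \geq 2$ be an integer and put $K \coloneqq 2^{S+1}$. Action $a \in [K]$ returns a $\mathsf{N}(\mu_a,1)$ variable. The class $\mathcal{P}$ consists of all $\mu \in \{0,1/S,\ldots,1\}^K$ with at least $K/2$ entries equal to $1$. A decision is an arm $\pi$, and the loss is $\one_{\{\mu_\pi = 0\}}$. Assumption~\ref{asm} holds with a universal constant. The following shows that the factor $\log^2(1+t)$ in Theorem~\ref{thm:general}(a) cannot be replaced by anything of smaller order.

\begin{prop}\label{prop:arm}
There is a universal $c>0$ such that $\dec(c) = 0$ but, for $t = 4\log(4|\mathcal{P}|)$, we have $\mathcal{M}_n(\delta) = 1$ whenever $n \leq c\,t\log^2(1+t)$.
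\end{prop}

\begin{proof}
Under any $Q \in \conv(\mathcal{P})$, some arm $a$ has mean at least $1/2$. Take $\pi = a$ and let $\xi$ be the point mass at $a$. By \eqref{eq:CS} with $f(y)=y$, every model with $\mu_a = 0$ has $H_\xi^2(Q,P) \gtrsim 1$. This proves the first claim.

Since $|\mathcal{P}| \leq (S+1)^K$, we have $\log(1+t) \lesssim S$. It therefore suffices to rule out a strategy with $n \leq S^2t/36$ that has zero loss with probability at least $1-\delta$ under every model.

For an integer $0 \leq u \leq n$, let $l(u) \in \{0,\ldots,S\}$ be the least $l \geq 0$ with $u \leq 2^{l-S}n$. Run the strategy with the $u$th pull of each arm drawn from $\mathsf{N}(1-l(u)/S,1)$. Given the outcome, let $n_a$ be the number of pulls of arm $a$. Set $\mu_{\hat\pi} \coloneqq 0$, and $\mu_a \coloneqq 1 - l(n_a)/S$ for $a \neq \hat\pi$. Fewer than $K/2$ arms have $l(n_a) \geq 1$, so $\mu \in \mathcal{P}$.

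For unit-variance normal distributions, $\log(1+\chi^2)$ is the squared difference of the means. An arm $a \neq \hat\pi$ therefore contributes nothing to the sum in Lemma~\ref{lem:path} if $l(n_a) = 0$. Otherwise it contributes at most
\[
\sum_{i \geq 1} \frac{i^2}{S^2}\,2^{l(n_a)-i-S}n = \frac{6 \cdot 2^{l(n_a)-S}n}{S^2} \leq \frac{12n_a}{S^2}.
\]
Similarly, arm $\hat\pi$ contributes at most $6n/S^2$. On every outcome, the total is thus at most $18n/S^2 \leq t/2 = t - 2\log(4|\mathcal{P}|)$, and yet the loss of $\hat\pi$ under $\mu$ is $1$. This contradicts Lemma~\ref{lem:path}.
\end{proof}

\section{Proofs from Section~\ref{sec:setup}}\label{sec:proofs}

We use repeatedly the chain rule
\begin{equation}\label{eq:chain}
\KL(\mathbb{P}_Q,\mathbb{P}_P) = \mathbb{E}_Q\sum_{i=1}^n \KL(Q_{A_i},P_{A_i}).
\end{equation}
We also use the following \emph{majority rule}. Given guesses $Z_1,\ldots,Z_n$ in a pseudo-metric space, return a point that is within distance $r$ of more than half of them, if there is one. If more than half of the guesses are within $r$ of $\theta$, then such a point exists and lies within $2r$ of $\theta$. Our guesses will take finitely many values, so this rule is measurable.

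All of the upper bounds except Theorem~\ref{thm:general}(a) rest on one lemma.

\begin{lemma}\label{lem:engine}
Let $\mathcal{C}_1,\ldots,\mathcal{C}_N$ be non-empty, convex and totally bounded classes of models. Let $c_1,\ldots,c_N:\mathcal{A} \to \mathbb{R}$ be bounded, let $s \in (0,1)$ and let $0 < b < b'$. Suppose that for all $\nu \in \Delta_N$ and $P^j \in \mathcal{C}_j$, $j \in [N]$, there exists $a \in \mathcal{A}$ with
\[
\Psi_s(\nu,a) \coloneqq \int \Bigl\{\sum_{j=1}^N \nu_j \bigl(e^{c_j(a)}p_a^j\bigr)^s\Bigr\}^{1/s} \leq b.
\]
Then there is a strategy, using finitely many actions, such that for all $n \in \mathbb{N}$, $j \in [N]$ and $P \in \mathcal{C}_j$,
\[
\mathbb{E}_P\exp\Bigl\{\sum_{i=1}^n c_j(A_i)\Bigr\} \leq N^{1/s-1}(b')^n.
\]
\end{lemma}

\begin{proof}
Put $\beta \coloneqq 1/s-1$, and choose an integer $m \geq 2$ with $b_1 \coloneqq (1-1/m)^{-\beta}b < b'$. Let $W$ be the finite set of $w \in (0,1]^N$ with $\sum_j w_j \leq 1$ whose entries are multiples of $1/(mN)$.

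Fix $w \in W$. A \emph{move} is a pair $(a,u)$, where $a \in \mathcal{A}$ and $u:\mathcal{Y} \to W$ is measurable. Its payoff against $(j,P)$, for $P \in \mathcal{C}_j$, is
\[
G(a,u;j,P) \coloneqq e^{c_j(a)}\int (w_j/u_j)^\beta\,\mathrm{d}P_a.
\]
We claim that some finitely supported distribution on moves has expected payoff at most $b'$ against every $(j,P)$.

The payoffs are bounded, and are Lipschitz in $P$ under $\sup_a\TV$, uniformly over moves. It therefore suffices to obtain expected payoff at most $(b_1+b')/2$ against a sufficiently fine finite net of each $\mathcal{C}_j$. The opponent then has finitely many choices, so the minimax theorem applies. We need only answer each mixed choice of the opponent by a move with expected payoff at most $b_1$. Since $G$ is affine in $P$ and the classes are convex, a mixed choice amounts to a vector $\mu \in \Delta_N$ and models $P^j \in \mathcal{C}_j$.

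By H\"older's inequality, $\sigma \coloneqq \sum_j \mu_j^s w_j^{1-s} \in (0,1]$. Put $\nu_j \coloneqq \mu_j^s w_j^{1-s}/\sigma$, and take the action $a$ supplied by the hypothesis. Define
\[
f_j \coloneqq \mu_j w_j^\beta e^{c_j(a)}p_a^j, \qquad u_j^* \coloneqq \frac{f_j^s}{\sum_l f_l^s}, \qquad u_j \coloneqq \frac{\lfloor (m-1)Nu_j^*\rfloor + 1}{mN},
\]
with $u_j^* \coloneqq 1/N$ where the denominator vanishes. Then $u$ takes values in $W$, and $u_j \geq (1-1/m)u_j^*$. Since $s\beta = 1-s$,
\[
\sum_j \mu_j G(a,u;j,P^j) = \sum_j\int f_j u_j^{-\beta} \leq \Bigl(1-\frac1m\Bigr)^{-\beta}\int\Bigl(\sum_j f_j^s\Bigr)^{1/s} = \Bigl(1-\frac1m\Bigr)^{-\beta}\sigma^{1/s}\Psi_s(\nu,a).
\]
The right-hand side is at most $b_1$, which proves the claim.

Now start from $w^0 \coloneqq (1/N,\ldots,1/N) \in W$. In round $i$, draw a move $(A_i,u)$ from the distribution associated with $w^{i-1}$, and set $w^i \coloneqq u(Y_i)$. For $P \in \mathcal{C}_j$, conditioning on each round in turn gives
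\[
\mathbb{E}_P\prod_{i=1}^n e^{c_j(A_i)}\bigl(w_j^{i-1}/w_j^i\bigr)^\beta \leq (b')^n.
\]
The ratios telescope to $(w_j^0/w_j^n)^\beta \geq N^{-\beta}$, and the result follows.
\end{proof}

We may append to each action a \emph{guess} $z$ that has no effect on the observation. The case $s=1/2$ then takes the following form.

\begin{lemma}\label{lem:hell}
Let $\mathcal{C}_1,\ldots,\mathcal{C}_N$ be as in Lemma~\ref{lem:engine}, let $\epsilon \in (0,2]$, and associate with each guess $z$ a set $F(z) \subseteq [N]$. Suppose that whenever $\nu \in \Delta_N$, $P^j \in \mathcal{C}_j$ and $Q = \sum_j\nu_jP^j$, there exist $a$ and $z$ with
\[
\sum_j \nu_j H^2(Q_a,P_a^j) \geq \epsilon\,\nu\bigl(F(z)\bigr).
\]
Then for each $n$ there is a strategy whose guesses satisfy, for all $j$ and $P \in \mathcal{C}_j$,
\[
\mathbb{P}_P\bigl\{j \in F(Z_i) \text{ for at least } n/2 \text{ values of } i\bigr\} \leq 2Ne^{-n\epsilon/8}.
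\]
\end{lemma}

\begin{proof}
Let $c_j(a,z) \coloneqq \log(1+\epsilon/2)\one_{\{j \in F(z)\}}$. For the pair $(a,z)$ in the hypothesis, write $g_j \coloneqq e^{c_j(a,z)/2} \geq 1$. By Jensen's inequality and the convexity of $H^2$,
\begin{align*}
\Psi_{1/2} &= \sum_{j,l}\nu_j\nu_l g_jg_l\Bigl\{1-\frac12H^2(P_a^j,P_a^l)\Bigr\} \leq \sum_j\nu_jg_j^2 - \frac12\sum_j\nu_jH^2(Q_a,P_a^j) \\
&\leq 1 + \frac\epsilon2\nu\bigl(F(z)\bigr) - \frac\epsilon2\nu\bigl(F(z)\bigr) = 1.
\end{align*}
Apply Lemma~\ref{lem:engine} with $b=1$ and $b' = 2^{1/n}$. Markov's inequality completes the proof, since $\log(1+\epsilon/2) \geq \epsilon/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
For the lower bound, take $Q,P^1,\ldots,P^m,\nu$ as in the definition of $\omega\bigl(t/(3n)\bigr)$, with separation $\eta \coloneqq \min_j\|\theta(P^j)-\theta(Q)\|$. Put $\tilde P^j \coloneqq (P^j+Q)/2 \in \mathcal{P}$. Then
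\[
\KL(Q_a,\tilde P_a^j) \leq \chi^2(Q_a,\tilde P_a^j) = \int\frac{(p_a^j-q_a)^2}{2(p_a^j+q_a)} \leq H^2(Q_a,P_a^j),
\]
so \eqref{eq:chain} gives $\sum_j\nu_j\KL(\mathbb{P}_Q,\mathbb{P}_{\tilde P^j}) \leq t/3$ for every strategy.

Suppose that a strategy has error at most $r < \eta/4$ with probability at least $1-\delta$ under every model. The event $\{\|\hat\pi-\theta(Q)\| \leq r\}$ then has probability at least $1-\delta$ under $Q$, and at most $\delta$ under each $\tilde P^j$. By data processing,
\[
\KL(\mathbb{P}_Q,\mathbb{P}_{\tilde P^j}) \geq (1-2\delta)\log\frac{1-\delta}{\delta} \geq \frac{t-\log(4/3)}{2} > \frac t3
\]
for every $j$, a contradiction. Hence $\mathcal{M}_n(\delta) \geq \omega\bigl(t/(3n)\bigr)/4$, and \eqref{eq:scale} gives the lower bound.

For the upper bound, we first show how to halve a confidence ball. Suppose that $\theta(P)$ lies in a known closed ball of radius $R>0$, and that $\epsilon \in (0,2]$ satisfies $\omega(\epsilon) \leq R/8$. Cover the ball by at most $33^d$ closed balls of radius $R/16$, with centres $x_j$. Let $\mathcal{C}_j$ consist of the models whose parameter lies in the $j$th ball, discarding any empty classes. These classes are convex. Put $F(z) \coloneqq \{j : \|z-x_j\| > 3R/16\}$.

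Given $\nu$ and $P^j \in \mathcal{C}_j$, we have $Q \coloneqq \sum_j\nu_jP^j \in \mathcal{P}$, and we take $z \coloneqq \theta(Q)$. Each $j \in F(z)$ has $\|\theta(P^j)-\theta(Q)\| > R/8 \geq \omega(\epsilon)$. If $\nu\bigl(F(z)\bigr) > 0$, then the definition of $\omega$, applied to $\nu$ conditioned on $F(z)$, provides an action with
\[
\sum_{j \in F(z)}\nu_jH^2(Q_a,P_a^j) > \epsilon\,\nu\bigl(F(z)\bigr).
\]
So Lemma~\ref{lem:hell} applies. If $P \in \mathcal{C}_j$ and $j \notin F(z)$, then $\|z-\theta(P)\| \leq R/4$. The majority rule therefore locates $\theta(P)$ to within $R/2$, with failure probability at most $\delta'$, after
\begin{equation}\label{eq:halve}
\bigl\lceil 8\{d\log 33 + \log(2/\delta')\}/\epsilon\bigr\rceil
\end{equation}
rounds.

Now let $\epsilon_0 \coloneqq 112(d+t)/n$ and $r \coloneqq \omega(\epsilon_0)$. Note that $\omega(\epsilon)$ equals the diameter $D$ of $\theta(\mathcal{P})$ when $\epsilon \geq 2$. If $\epsilon_0 > 2$, then a constant decision has error at most $r$. The same is true if $r = 0$, since then $D=0$ by \eqref{eq:scale}, and there is nothing to prove if $r = \infty$.

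Otherwise put $\epsilon_l \coloneqq 2^l\epsilon_0$ and $R_l \coloneqq 2^{l+3}r$, and let $l_*$ be the largest $l$ with $\epsilon_l \leq 2$. By \eqref{eq:scale}, we have $\omega(\epsilon_l) \leq R_l/8$ and $D \leq 2\omega(\epsilon_{l_*}) \leq R_{l_*}$. Start from a ball of radius $R_{l_*}$ containing $\theta(\mathcal{P})$. Apply the halving step for $l = l_*,\ldots,0$, with $R = R_l$, $\epsilon = \epsilon_l$ and $\delta' = 2^{-l-1}\delta$. If at some stage all the classes are empty, then an earlier stage has failed, and we return an arbitrary decision.

With probability at least $1-\delta$, the final error is at most $4r$. By \eqref{eq:halve}, the number of rounds used is at most
\[
\frac{16}{\epsilon_0}\sum_{l \geq 0}2^{-l}\bigl\{d\log 33 + t + (l+2)\log 2\bigr\} \leq \frac{16(7d+2t+6\log 2)}{\epsilon_0} \leq n.
\]
Finally, $4r \leq 448\,\omega\bigl((d+t)/n\bigr)$ by \eqref{eq:scale}.
\end{proof}

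For the next two proofs, suppose that $U(\nu,a) < \infty$ for all $a$, and let $Q^\nu_a$ have density proportional to $\prod_{j:\nu_j>0}(p_a^j)^{\nu_j}$. As $\mathcal{Y}$ is standard Borel, the densities can be chosen jointly measurable, so $Q^\nu$ is a model. We have $\sum_j\nu_j\KL(Q_a^\nu,P_a^j) = U(\nu,a)$, and hence by \eqref{eq:chain},
\begin{equation}\label{eq:umlaut}
\sum_j\nu_j\KL(\mathbb{P}_{Q^\nu},\mathbb{P}_j) = \mathbb{E}_{Q^\nu}\sum_{i=1}^nU(\nu,A_i).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
For the lower bound, we may restrict attention to those $\nu$ with $U(\nu) < \infty$, as the others contribute $-\infty$ to $V$. By the Gibbs variational inequality,
\[
\log\mathbb{E}_j\exp\Bigl\{\sum_{i=1}^nc_j(A_i)\Bigr\} \geq \mathbb{E}_{Q^\nu}\sum_{i=1}^nc_j(A_i) - \KL(\mathbb{P}_{Q^\nu},\mathbb{P}_j).
\]
Averaging with weights $\nu_j$ and using \eqref{eq:umlaut} gives $R_n \geq nV$.

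For the upper bound, take $\mathcal{C}_j \coloneqq \{P^j\}$ and fix $b' > b > e^V$. Power means decrease to the geometric mean as their order decreases to zero. Moreover, the integrand defining $\Psi_s$ is dominated by $\sum_je^{c_j(a)}p_a^j$. Hence, as $s \downarrow 0$,
\[
\Psi_s(\nu,a) \downarrow \exp\Bigl\{\sum_j\nu_jc_j(a) - U(\nu,a)\Bigr\}.
\]
The same domination shows that $\Psi_s(\cdot,a)$ is continuous. The sets $\{\nu : \Psi_s(\nu,a) < b \text{ for some } a\}$ are therefore open, increase as $s$ decreases, and cover $\Delta_N$. By compactness, one of them equals $\Delta_N$. For this $s$, Lemma~\ref{lem:engine} gives $R_n \leq (1/s-1)\log N + n\log b'$. Let $n \to \infty$, and then let $b' \downarrow e^V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Suppose that $e$ is achievable at radius $r$, and fix $\nu$ with $U(\nu) < \infty$. Let $B_j \coloneqq \{\rho(\hat\pi,\theta_j) > r\}$ and $\eta > 0$. For large $n$, data processing gives
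\[
\KL(\mathbb{P}_{Q^\nu},\mathbb{P}_j) \geq n(e_j-\eta)\,\mathbb{P}_{Q^\nu}(B_j) - \log 2.
\]
Averaging and using \eqref{eq:umlaut}, we obtain
\[
U(\nu) \geq \mathbb{E}_{Q^\nu}\sum_j\nu_je_j\one_{B_j} - \eta - \frac{\log 2}{n}.
\]
The expectation is at least the minimum in \eqref{eq:adm}, so this condition follows.

Conversely, suppose that \eqref{eq:adm} holds. Append a guess $z \in \Pi$ to each action, and put $c_j(a,z) \coloneqq e_j\one_{\{\rho(z,\theta_j) > r\}}$. Then \eqref{eq:adm} says that $V \leq 0$. By the proof of Theorem~\ref{thm:moment}, there are $n$-round strategies, each with finitely many guesses, for which $\max_j\mathbb{E}_j\exp\{\sum_ic_j(A_i,Z_i)\} \leq e^{o(n)}$. By Markov's inequality, the $\mathbb{P}_j$-probability that at least half of the guesses are further than $r$ from $\theta_j$ is at most $e^{-ne_j/2+o(n)}$. Now apply the majority rule.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
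Let $\mathbb{Q}$ be the law of the modified experiment, and fix $P \in \mathcal{P}$. Write
\[
L \coloneqq \frac{\mathrm{d}\mathbb{Q}}{\mathrm{d}\mathbb{P}_P} = \prod_{i=1}^n\frac{\mathrm{d}Q_i}{\mathrm{d}P_{A_i}}(Y_i), \qquad T \coloneqq \sum_{i=1}^n\log\bigl\{1+\chi^2(Q_i,P_{A_i})\bigr\}.
\]
Conditioning on each round in turn shows that $\mathbb{E}_{\mathbb{Q}}(Le^{-T}) = 1$. Hence, by Markov's inequality and a change of measure respectively,
\[
\mathbb{Q}(L > 4Ne^T) \leq \frac{1}{4N}, \qquad \mathbb{Q}\Bigl\{\ell(P,\hat\pi) > r,\ L \leq \frac{1}{4N\delta}\Bigr\} \leq \frac{1}{4N}.
\]
With probability at least $1/2$, neither event occurs for any $P$. In that case, $T \leq t - 2\log(4N)$ implies that $L \leq 1/(4N\delta)$, and so that $\ell(P,\hat\pi) \leq r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\emph{(c)} Let $r > \mathcal{M}_n(\delta)$ and $Q \in \conv(\mathcal{P})$. Apply Lemma~\ref{lem:path} with $Q_i = Q_{A_i}$, and choose an outcome on which its conclusion holds. Let $\xi$ be the empirical distribution of the actions on this outcome. By Assumption~\ref{asm}, every $P$ with $\kappa nH_\xi^2(Q,P) \leq t/2$ has $\ell(P,\hat\pi) \leq r$. Hence $\dec\bigl(t/(2\kappa n)\bigr) \leq r$.

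For the upper bounds, note that $\dec$ is increasing, and that when $\epsilon \geq 2$ the value $\dec(\epsilon) = \inf_\pi\max_P\ell(P,\pi)$ can be approached without data. We may therefore assume that the values of $\epsilon$ chosen below are at most $2$.

\emph{(b)} Let $\epsilon \coloneqq 8\{t+\log(2N)\}/n$ and $r > \dec(\epsilon)$. Take $\mathcal{C}_j \coloneqq \{P^j\}$ and $F(z) \coloneqq \{j : \rho(z,\theta_j) > r\}$. For each $Q \in \conv(\mathcal{P})$, there exist $\xi$ and $z$ with $H_\xi^2(Q,P^j) > \epsilon$ for all $j \in F(z)$. Some action in the support of $\xi$ then satisfies the hypothesis of Lemma~\ref{lem:hell}. The majority rule gives $\mathcal{M}_n(\delta) \leq 2r$.

\emph{(a)} Put
\[
\Lambda \coloneqq \log N + 2\log(2/\delta), \qquad S \coloneqq \bigl\lceil\log_2\{32\log(2/\delta)\}\bigr\rceil, \qquad \epsilon \coloneqq 200S^2\Lambda/n,
\]
and let $r > \dec(\epsilon)$. Since $S \lesssim \log(1+t)$, it suffices to prove that $\mathcal{M}_n(\delta) \leq r$. We use an initial stage of $n_0 \coloneqq \lceil 64\Lambda/\epsilon\rceil$ rounds, followed by $S$ stages of $n_1 \coloneqq \lceil 36S\Lambda/\epsilon\rceil$ rounds each. This is at most $n$ rounds in all.

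For each $Q \in \conv(\mathcal{P})$, we can choose a pair $\bigl(\xi(Q),\pi(Q)\bigr)$ such that, for $P \in \mathcal{P}$,
\begin{equation}\label{eq:cert}
H_{\xi(Q)}(Q,P) \leq \tfrac34\sqrt\epsilon \quad\Longrightarrow\quad \ell\bigl(P,\pi(Q)\bigr) \leq r.
\end{equation}
To do so measurably, take a finite $(\sqrt\epsilon/4)$-net of $\conv(\mathcal{P})$ under $\sup_aH$. Apply the definition of $\dec(\epsilon)$ at each point of the net, and use the triangle inequality for $H_\xi$.

Let $P$ be the true model. Let $Q^i \in \conv(\mathcal{P})$ be the posterior mean before round $i$, under the uniform prior on $\mathcal{P}$. Write $\xi_i$ for the design from which $A_i$ is drawn, and $L_i$ for the ratio of the densities of $Q^i_{A_i}$ and $P_{A_i}$ at $Y_i$. Then $\prod_iL_i \geq 1/N$ almost surely, and the conditional mean of $L_i^{1/2}$ given the past is $1-H_{\xi_i}^2(Q^i,P)/2$. It follows that
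\[
\mathbb{E}_P\exp\Bigl\{\frac12\sum_iH_{\xi_i}^2(Q^i,P)\Bigr\} \leq N^{1/2}.
\]
Hence, with probability at least $1-\delta/2$,
\begin{equation}\label{eq:online}
\sum_iH_{\xi_i}^2(Q^i,P) \leq \Lambda,
\end{equation}
where the sum runs over the rounds of all stages.

In the initial stage, take $\xi_i \coloneqq \xi(Q^i)$. We regard each $k \in [n_0]$ as a candidate, and for any model $R$ we define its score
\[
h_k(R) \coloneqq \bigl\{H_{\xi_k}(Q^k,R)/\sqrt\epsilon\bigr\} \wedge 1.
\]
On the event \eqref{eq:online}, the average of $h_k(P)$ over $[n_0]$ is at most $\{\Lambda/(n_0\epsilon)\}^{1/2} \leq 1/8$. Draw a list $\mathcal{K}_0$ of $2^S$ candidates independently and uniformly from $[n_0]$. By Hoeffding's inequality, outside a further event of probability at most $\exp(-2^S/32) \leq \delta/2$, the average of $h_k(P)$ over $\mathcal{K}_0$ is at most $1/4$.

In stage $s \in [S]$, draw each action from the average of the designs $\xi_k$, $k \in \mathcal{K}_{s-1}$. Let $\bar Q^s$ be the average of $Q^i$ over the rounds of this stage. Let $\mathcal{K}_s$ be the half of $\mathcal{K}_{s-1}$ on which $h_k(\bar Q^s)$ is smallest.

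Write $\Lambda_s$ for the contribution of stage $s$ to the sum in \eqref{eq:online}. By the triangle inequality, Cauchy--Schwarz and the convexity of $H^2$,
\[
\frac{1}{|\mathcal{K}_{s-1}|}\sum_{k \in \mathcal{K}_{s-1}}\bigl|h_k(\bar Q^s)-h_k(P)\bigr| \leq \Bigl\{\frac{1}{\epsilon|\mathcal{K}_{s-1}|}\sum_{k \in \mathcal{K}_{s-1}}H_{\xi_k}^2(\bar Q^s,P)\Bigr\}^{1/2} \leq \Bigl(\frac{\Lambda_s}{n_1\epsilon}\Bigr)^{1/2} \eqqcolon \eta_s.
\]
The corresponding average over $\mathcal{K}_s$ is at most $2\eta_s$. Moreover, passing from $\mathcal{K}_{s-1}$ to $\mathcal{K}_s$ does not increase the average of $h_k(\bar Q^s)$. It therefore increases the average of $h_k(P)$ by at most $3\eta_s$.

After $S$ stages a single candidate $k$ remains. With probability at least $1-\delta$,
\[
h_k(P) \leq \frac14 + 3\sum_{s=1}^S\eta_s \leq \frac14 + 3\Bigl(\frac{S\Lambda}{n_1\epsilon}\Bigr)^{1/2} \leq \frac34.
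\]
We return $\pi(Q^k)$, whose loss is then at most $r$ by \eqref{eq:cert}.
\end{proof}

\appendix

\section{An auxiliary lemma}

Writing $q-p = (\sqrt q-\sqrt p)(\sqrt q+\sqrt p)$ and applying Cauchy--Schwarz gives, for square-integrable $f$,
\begin{equation}\label{eq:CS}
|\mathbb{E}_Qf-\mathbb{E}_Pf|^2 \leq 2H^2(Q,P)\bigl(\mathbb{E}_Qf^2+\mathbb{E}_Pf^2\bigr).
\end{equation}

\begin{lemma}\label{lem:asm}
If $P'_a \leq BP_a$ for all $P,P' \in \mathcal{P}$ and $a \in \mathcal{A}$, then Assumption~\ref{asm} holds with $\kappa = (1+\sqrt B)^2$. If every $P_a$ is normal with unit variance and mean in $[0,1]$, then it holds with a universal constant.
\end{lemma}

\begin{proof}
In the first case $q_a \leq Bp_a$, so $(q_a-p_a)^2/p_a \leq (1+\sqrt B)^2(\sqrt{q_a}-\sqrt{p_a})^2$.

In the second case, after a translation we have $P_a = \mathsf{N}(0,1)$, and $Q_a$ is the law of $X+G$, where $|X| \leq 1$ and $G \sim \mathsf{N}(0,1)$ are independent. With $X'$ an independent copy of $X$,
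\[
\chi^2(Q_a,P_a) = \mathbb{E}e^{XX'}-1 = \sum_{k \geq 1}\frac{(\mathbb{E}X^k)^2}{k!} \leq (\mathbb{E}X)^2+(\mathbb{E}X^2)^2.
\]
By \eqref{eq:CS} with $f(y)=y$ and $f(y)=y^2$, the right-hand side is at most a universal multiple of $H^2(Q_a,P_a)$.
\end{proof}

\end{document}
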